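# Clasp number and satellite operations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the clasp number of a satellite knot from below, for every pattern and every non-trivial companion. The bound is quadratic in the winding number, which is the correct order of growth. This proves a strong form of the clasp number analog of a conjecture of Hom–Lidman–Park. It follows from a sharp inequality for Pannwitz's knottedness. For the unknotting number itself, we obtain a quadratic bound for all framings but one.

## 1. Introduction

This article concerns the singularities of disks bounded by satellite knots. Let $P\subset S^1\times D^2$ be a pattern. Its *winding number* $\ell$ is its class in $H_1(S^1\times D^2)=\mathbb Z$. Its *wrapping number* $\eta\ge|\ell|$ is the least number of points in which it meets a meridian disk transversely. We write $P(K,n)$ for the satellite with companion $K$ and framing $n$, and $P(K)$ when the framing plays no role.

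Scharlemann and Thompson [ST88] showed that a proper satellite with non-trivial companion and $\ell\neq0$ has unknotting number at least two. Hom, Lidman and Park [HLP22] conjectured that such a satellite satisfies
$$u(P(K))\ge|\ell|+1. \tag{1.1}$$
They proved $u(K_{p,q})\ge p$ for cables, using the torsion order bound of Alishahi–Eftekhary [AE20]. Chen, Zemke and Zhou [CZZ26] extended this approach to L-space satellite operators. The dependence of these bounds on $\ell$ is linear, while the evident unknotting procedure uses quadratically many crossing changes.

We determine the order of growth for the *clasp number* $\mathrm{cl}(J)$. This is the least number of clasps in an immersed disk bounded by $J$ whose only singularities are clasps. Shibuya [Shi74] showed that $\mathrm{cl}(J)\ge\max\{u(J),g(J)\}$.

**Theorem 1.1.** *Let $K$ be a non-trivial knot of genus $g$, and let $P$ be a pattern with winding number $\ell\ne0$ and wrapping number $\eta$. Then*
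$$\mathrm{cl}(P(K))\ \ge\ \tfrac12\,\eta\,\big(|\ell|(2g-1)+1\big)\ \ge\ \binom{|\ell|+1}{2}.$$
*If $P(K)$ is ribbon, the same bound holds for the number of singularities of any ribbon disk. If $P$ is not the core of the solid torus, then $\mathrm{cl}(P(K))\ge|\ell|+1$.*

For all $\ell,g\ge1$ there is such a satellite with clasp number at most $\ell^2g$. The least possible clasp number for given $\ell$ and $g$ therefore lies between $\ell^2g-\binom{\ell}{2}$ and $\ell^2g$.

We prove Theorem 1.1 by bounding Pannwitz's *knottedness* $L(J)$ [Pan33]. This is the least number of times that $J$ pierces a singular spanning disk (see Section 2.1). For this invariant our bound is sharp, and we also treat winding number zero. In that case $L(P)$ denotes the knottedness computed with disks inside the solid torus.

**Theorem 1.2.** *Let $K$ be a non-trivial knot of genus $g$, and let $P$ be any pattern.*

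1. *If $\ell\neq0$, then $L(P(K))\ge\eta\big(|\ell|(2g-1)+1\big)$.*
2. *If $\ell=0$, then $\min\{L(P),2g\eta\}\le L(P(K))\le L(P)$.*

**Theorem 1.3.** *For all $\ell,g\ge1$, equality holds in Theorem 1.2(1) for the $\big(\ell,\ \ell(2g-1)+1\big)$-cable of $T_{2,2g+1}$.*

The wrapping number makes these bounds strong for iterated satellites. Kadokami and Kawamura [KK14] found infinitely many prime knots with $\mathrm{cl}>\max\{u,g\}$, all with a difference of at most two. The difference can in fact be exponential.

**Theorem 1.4.** *Let $Q$ be the Mazur pattern and let $J_k=Q^k(T_{2,3})$, where $k\ge1$ and all framings are zero. Then $J_k$ is prime, and*
$$u(J_k)=g(J_k)=k+1,\qquad \mathrm{cl}(J_k)\ge3^k.$$

For the unknotting number we have the following consequence of a classical signature inequality.

**Proposition 1.5.** *Fix a knot $K$ and a pattern $P$ with $|\ell|\ge3$. For all $n\in\mathbb Z$ with at most one exception,*
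$$u(P(K,n))\ge\frac{\ell^2}{9}-\frac12 .$$
*In particular, if $|\ell|\ge10$, then (1.1) holds for all but at most one framing.*

**Remark 1.6.** We do not prove the conjecture (1.1) in full. Since $u\le \mathrm{cl}$, Theorem 1.1 gives no lower bound for $u$, and Theorem 1.4 shows that its first inequality is false for $u$. The exception in Proposition 1.5 also matters: for a fixed companion and large $p$, the signature argument fails for the $(p,1)$-cable.

**Remark 1.7.** The idea of cutting a singular disk along the companion torus and applying Gabai's theorem is due to Freedman and He [FH91]. They used it to bound crossing numbers quadratically in the winding number. Ito [Ito13] applied Gabai's theorem to the framing function of Greene and Wiest. Greene and Wiest [GW98, Section 3] analyzed singular disks for a particular satellite of winding number zero, and our proof of Theorem 1.2(2) follows their distinction between meridional and longitudinal curves. Our additions are the wrapping number, the sharpness of the resulting inequality, and the applications to clasp and ribbon disks.

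### 1.1. Organization

Section 2 defines the knottedness and proves a lemma about singular meridian disks. Section 3 proves Theorems 1.1 and 1.2. Section 4 treats sharpness, and Section 5 treats iterated satellites. Section 6 proves Proposition 1.5.

## 2. Preliminaries on singular disks

We work in the smooth category.

### 2.1. Knottedness

**Definition 2.1.** Let $J$ be a knot in the interior of an oriented 3-manifold $M$. Let $\gamma$ be a loop in $M\setminus J$ which is null-homotopic in $M$. If $f\colon D^2\to M$ extends $\gamma$ and is transverse to $J$, we call the points of $f^{-1}(J)$ the *holes* of $f$. We write $\|\gamma\|$ for the least number of holes of such a map.

For $J\subset S^3$, the *knottedness* $L(J)$ is the minimum of $\|\gamma\|$ over push-offs $\gamma$ of $J$ with arbitrary framing. For a pattern $P$ of winding number zero, we define $L(P)$ in the same way with $M=S^1\times D^2$.

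**Lemma 2.2.** *Suppose $J$ bounds an immersed disk whose singular set consists of $s$ disjoint double arcs, each of clasp or ribbon type. Then $L(J)\le2s$.*

*Proof.* The knot meets the interior of the disk exactly at the endpoints of the double arcs, once at each. Removing a thin collar of the boundary gives a null-homotopy of a push-off of $J$ with $2s$ holes. ∎

### 2.2. Singular and embedded surfaces

We use two theorems which compare singular surfaces with embedded ones. The first is Gabai's equality of the singular and embedded Thurston norms, which we state for knot exteriors.

**Theorem 2.3** ([Gab83, Corollary 6.18]). *Let $X$ be the exterior of a non-trivial knot of genus $g$. Let $A$ be a compact oriented surface with no disk or sphere components. If a map $(A,\partial A)\to(X,\partial X)$ represents $m$ times a generator of $H_2(X,\partial X)\cong\mathbb Z$, then*
$$-\chi(A)\ge|m|(2g-1).$$

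The second is the geometric loop theorem of Meeks and Yau. Call a map $(D^2,\partial D^2)\to(M,\partial M)$ *essential* if its boundary loop is not null-homotopic in $\partial M$.

**Theorem 2.4** ([MY80, MY81]). *Let $M$ be a compact orientable Riemannian 3-manifold with connected, convex boundary. If $M$ admits an essential map of a disk, then the infimum of the areas of all such maps is attained by a properly embedded essential disk.*

### 2.3. The wrapping number

The wrapping number is defined using embedded disks. Singular disks can do no better, even when their boundary covers the meridian several times.

**Lemma 2.5.** *Let $P$ be a pattern in a solid torus $V$, with wrapping number $\eta$. Every essential map $f\colon(D^2,\partial D^2)\to(V,\partial V)$ transverse to $P$ has at least $\eta$ holes.*

*Proof.* Suppose $f$ has $k$ holes. Choose a tubular neighborhood $N=P\times B$ in the interior of $V$, where $B$ is the unit disk, and let $\pi\colon N\to B$ be the projection. After a homotopy, we may assume that $f^{-1}(N)$ consists of $k$ disks, each mapped diffeomorphically onto a disk $\{x\}\times B$.

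Choose a smooth function $\varphi\ge0$ supported in the interior of $B$, with $\int_B\varphi=1$. Define
$$h=\pi^*\big(\varphi\,(dy_1^2+dy_2^2)\big),$$
and extend $h$ by zero to $V$. Let $g_0$ be a metric on $V$ with strictly convex boundary, and set $g_\varepsilon=\varepsilon^2g_0+h$. Since $h$ vanishes near $\partial V$, the boundary is convex for every $g_\varepsilon$ with $\varepsilon>0$.

As $\varepsilon\to0$, the $g_\varepsilon$-area of $f$ tends to $k$. Fix $\varepsilon$ so that this area is less than $k+1$. Theorem 2.4 gives an embedded essential disk $\Delta$, necessarily a meridian disk, of area less than $k+1$. Since $g_\varepsilon\ge h$, the area formula for $\pi|_{\Delta\cap N}$ gives
$$\int_B\#\big(\Delta\cap(P\times\{y\})\big)\,\varphi(y)\,dy\ \le\ \operatorname{Area}(\Delta)\ <\ k+1 .$$
By Sard's theorem, there is a $y$ for which $P\times\{y\}$ meets $\Delta$ transversely in at most $k$ points. This curve is isotopic to $P$ in $V$, so $\eta\le k$. ∎

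## 3. Proof of the main bound

Throughout this section, $K$ is a non-trivial knot of genus $g$ and $V$ is a tubular neighborhood of $K$ containing $J=P(K)$. Set $T=\partial V$ and $X=S^3\setminus\operatorname{int}V$. Since $K$ is non-trivial, the map $\pi_1(T)\to\pi_1(X)$ is injective.

### 3.1. Loops of non-zero winding number

**Proposition 3.1.** *Let $\gamma$ be a loop in $V\setminus J$ representing $m\ne0$ in $H_1(V)\cong\mathbb Z$. Then every null-homotopy of $\gamma$ in $S^3$ transverse to $J$ has at least*
$$\eta\big(|m|(2g-1)+1\big)$$
*holes.*

*Proof.* Push $\gamma$ into the interior of $V$. Among the null-homotopies with $\|\gamma\|$ holes which are transverse to $T$, choose $f\colon D^2\to S^3$ so that $f^{-1}(T)$ has as few circles as possible.

We claim that each of these circles maps to an essential loop in $T$. Otherwise, let $c$ be a circle with null-homotopic image, and let $D_c\subset D^2$ be the disk it bounds. Redefine $f$ on $D_c$ to be a null-homotopy in $T$. Then push a neighborhood of $D_c$ off $T$, to the side containing the image of the outer collar of $c$. This creates no holes and reduces the number of circles, which contradicts the choice of $f$.

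Let $A=f^{-1}(X)$ and $C=f^{-1}(V)$, oriented as subsurfaces of $D^2$. By the claim and the injectivity of $\pi_1(T)\to\pi_1(X)$, no component of $A$ is a disk.

The surface $C$ shows that $f(\partial A)$ is homologous to $\gamma$ in $V$. The composition
$$H_2(X,T)\longrightarrow H_1(T)\longrightarrow H_1(V)$$
is an isomorphism, since it sends a Seifert surface to a longitude. Hence $f|_A$ represents $m$ times a generator of $H_2(X,T)$. In particular, $A$ is non-empty. Theorem 2.3 now gives
$$\chi(C)=1-\chi(A)\ \ge\ |m|(2g-1)+1. \tag{3.1}$$

Only the disk components of $C$ contribute positively to $\chi(C)$, and each contributes one. The component containing $\partial D^2$ is not a disk, because $A\neq\varnothing$. So by (3.1), at least $|m|(2g-1)+1$ components of $C$ are disks whose boundaries map to $T$.

By the claim, $f$ restricts to an essential map into $V$ on each of these disks. Each therefore contains at least $\eta$ holes, by Lemma 2.5. ∎

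### 3.2. Satellite knots

*Proof of Theorem 1.2.* A push-off of $J$ represents $\ell$ in $H_1(V)$. Part (1) is thus a special case of Proposition 3.1.

Now suppose $\ell=0$. A null-homotopy in $V$ is also one in $S^3$, so $L(J)\le L(P)$. For the lower bound, take a null-homotopy $f$ of a push-off of $J$ which has $L(J)$ holes and is transverse to $T$. There are two cases.

**Case 1: some circle $c$ of $f^{-1}(T)$ has non-zero image in $H_1(V)$.** Apply Proposition 3.1 to the restriction of $f$ to the disk bounded by $c$. This gives $L(J)\ge2g\eta$.

**Case 2: every circle of $f^{-1}(T)$ has zero image in $H_1(V)$.** Each circle then represents a multiple of the meridian of $K$ in $H_1(T)$. Let $A_0$ be a component of $f^{-1}(X)$. The class $f_*[\partial A_0]$ is a multiple of the meridian and vanishes in $H_1(X)$, so it vanishes in $H_1(T)$.

Since $A_0$ is connected and planar and $\pi_1(T)$ is abelian, $f|_{\partial A_0}$ extends to a map $A_0\to T$. Replace $f$ by such an extension on every component of $f^{-1}(X)$. The result is a null-homotopy in $V$ with the same holes, so $L(J)\ge L(P)$. ∎

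*Proof of Theorem 1.1.* The bounds for clasp and ribbon disks follow from Theorem 1.2(1) and Lemma 2.2, together with $\eta\ge|\ell|$ and $g\ge1$.

It remains to prove the last statement. If $|\ell|\ge2$, then $\binom{|\ell|+1}{2}\ge|\ell|+1$. If $|\ell|=1$ and $\eta>1$, the main bound gives $\mathrm{cl}(J)\ge\eta g\ge2$. Finally, if $\eta=1$ and $P$ is not the core, then $J$ is a connected sum of two non-trivial knots, so $\mathrm{cl}(J)\ge g(J)\ge2$. ∎

## 4. Sharpness of the bounds

### 4.1. Cables of torus knots

We use the presentation
$$\pi_1(S^3\setminus T_{2,2g+1})=\big\langle\, a,b\ \big|\ (ab)^ga=(ba)^gb\,\big\rangle,$$
in which $a$ and $b$ are meridians. Write $\delta=(ab)^ga$. The relation gives $a\delta=\delta b$ and $b\delta=\delta a$, so $z=\delta^2$ is central. With the meridian $\mu=a$, the Seifert longitude is $\lambda=za^{-(4g+2)}$.

For $g=1$, the factorizations in the next lemma are familiar from Davenport–Stothers triples and extremal elliptic fibrations.

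**Lemma 4.1.** *Let $\ell\ge1$ and $q=\ell(2g-1)+1$. Then $\lambda^\ell\mu^q$ is a product of $q$ conjugates of $b$.*

*Proof.* We first show that $z^\ell$ is a positive word in $a$ and $b$ containing $b$ exactly $q$ times. For $\ell=1$, use the word $\delta\delta$, which contains $b$ exactly $2g$ times.

For the inductive step, observe that
$$zb=\delta\,\delta b=\delta a\delta .$$
Since $z$ is central, replacing one letter $b$ by the word $\delta a\delta$ multiplies the element by $z$. It also increases the number of letters $b$ by $2g-1$, which completes the induction.

By abelianizing, the resulting word for $z^\ell$ has length $\ell(4g+2)$. Move every letter $a$ to the right, conjugating the letters $b$ as it passes them. We obtain
$$z^\ell=b_1\cdots b_q\,a^{\ell(4g+2)-q},$$
where each $b_i$ is a conjugate of $b$. Therefore $\lambda^\ell\mu^q=b_1\cdots b_q$. ∎

*Proof of Theorem 1.3.* Let $K=T_{2,2g+1}$ and $q=\ell(2g-1)+1$, which is coprime to $\ell$. Place the cable $J=K_{\ell,q}$ on a torus parallel to $T$ inside $V$. It meets each standard meridian disk in $\ell$ points, so $\eta=\ell$.

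The $(\ell,q)$-curve on $T$ is isotopic in the complement of $J$ to a push-off of $J$. By Lemma 4.1, this curve and $q$ standard meridians of $V$ together bound a singular planar surface in $X$. Cap off the meridians with standard meridian disks of $V$. This gives a null-homotopy with $\ell q$ holes. Hence $L(J)\le\ell q$, which matches Theorem 1.2(1). ∎

**Remark 4.2.** Suppose $K$ bounds a clasp disk with $c$ clasps. Take $\ell$ parallel copies of this disk and join consecutive copies by half-twisted bands. The result is a clasp disk with $\ell^2c$ clasps, bounded by a cable of $K$ with winding number $\ell$. The knot $T_{2,2g+1}$ bounds a clasp disk with $g$ clasps, one for each full twist. This gives the upper bound $\ell^2g$ stated in the introduction.

### 4.2. Winding number zero

Let $W_r$, for $r\ge1$, be the generalized Whitehead pattern whose two hooks twist around each other $r$ full times.

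**Proposition 4.3.** *If $g(K)\ge r/2$, then $\mathrm{cl}(W_r(K))=r$.*

*Proof.* The pattern bounds a disk with $r$ clasps in the solid torus, so $\mathrm{cl}(W_r(K))\le r$.

In the universal cover of the solid torus, each lift of $W_r$ has linking number $\pm r$ with each of its two neighbors. A lifted null-homotopy must therefore meet each neighbor at least $r$ times. Hence $L(W_r)\ge2r$.

These linking numbers also show that $W_r$ does not lie in a ball. Since its wrapping number is even, $\eta\ge2$. Theorem 1.2(2) gives
$$L(W_r(K))\ge\min\{2r,4g(K)\}=2r,$$
and Lemma 2.2 finishes the proof. ∎

## 5. Proof of the bounds on iterated satellites

Winding numbers multiply under composition of patterns, and so do wrapping numbers, by a theorem of Schubert [Sch53]. Suppose $P_1,\dots,P_k$ have winding numbers $\ell_i\ne0$ and wrapping numbers $\eta_i$. For every non-trivial $K$, Theorem 1.1 then gives
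$$\mathrm{cl}\big(P_k\circ\cdots\circ P_1(K)\big)\ \ge\ \tfrac12\,\eta_1\cdots\eta_k\Big(|\ell_1\cdots\ell_k|\,(2g(K)-1)+1\Big). \tag{5.1}$$

*Proof of Theorem 1.4.* We use the Mazur pattern $Q$ with the conventions of [Lev16]. Its standard diagram shows the following:

- $Q$ has winding number one and meets a meridian disk in three points.
- $Q(U)$ is the unknot.
- One crossing change in the solid torus turns $Q$ into the core.
- $Q$ and a longitude cobound a genus one surface in the solid torus.

By the last two properties, applying $Q$ increases each of $u$ and $g$ by at most one. Hence $u(J_k)\le k+1$ and $g(J_k)\le k+1$.

Levine [Lev16] proved that $\tau(Q(J))=\tau(J)+1$ whenever $\tau(J)>0$, where $\tau$ is the Ozsváth–Szabó invariant. Thus $\tau(J_k)=k+1$. Since $\tau$ is a lower bound for both $u$ and $g$, we get $u(J_k)=g(J_k)=k+1$.

The wrapping number of $Q$ is odd and at most three. If it were one, then $Q$ would act by connected sum with $Q(U)=U$, contradicting the formula for $\tau$. So it is three, and (5.1) gives $\mathrm{cl}(J_k)\ge3^k$.

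Finally, a satellite with non-trivial companion is prime if its pattern has wrapping number at least two and is unknotted in $S^3$ [Cro04, Theorem 4.4.1]. This applies to $J_k=Q(Q^{k-1}(T_{2,3}))$. ∎

## 6. Proof of the bound on the unknotting number

We write $\sigma_\omega$ for the Levine–Tristram signature, normalized so that the right-handed trefoil has $\sigma_{-1}=-2$. If $\omega$ has prime order, then $|\sigma_\omega(J)|\le2u(J)$. The following statement is the inequality of Viro and Gilmer, applied to the annulus that a full twist produces in a twice-punctured complex projective plane.

**Theorem 6.1** ([Vir73, Gil81]). *Suppose $J'$ is obtained from $J$ by a positive full twist along an unknot which links $J$ algebraically $\ell$ times. Let $d$ be a prime dividing $\ell$, let $0<j<d$, and let $\omega=e^{2\pi ij/d}$. Then*
$$\left|\,\sigma_\omega(J)-\sigma_\omega(J')-\frac{2j(d-j)}{d^2}\,\ell^2+1\,\right|\le1 .$$

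*Proof of Proposition 1.5.* Choose a prime $d$ dividing $\ell$, and set $j=\lfloor d/2\rfloor$. Then $j(d-j)/d^2\ge2/9$.

The knot $P(K,n+1)$ is obtained from $P(K,n)$ by a positive full twist along a meridian of $K$. Theorem 6.1 gives
$$\sigma_\omega(P(K,n))-\sigma_\omega(P(K,n+1))\ \ge\ \tfrac49\ell^2-2\ >\ 0 .$$
Summing these inequalities, we find that for $n<n'$,
$$u(P(K,n))+u(P(K,n'))\ \ge\ (n'-n)\left(\tfrac29\ell^2-1\right).$$
Hence at most one framing has $u(P(K,n))<\ell^2/9-1/2$.

If $|\ell|\ge10$, then $\ell^2/9-1/2>|\ell|$. Since $u$ is an integer, (1.1) holds for every other framing. ∎
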